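\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\alb}{Alb}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\ver}{Vert}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
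\newcommand{\Kb}{\overline K}
\newcommand{\p}{\mathfrak p}
\newcommand{\hdeg}{\widehat{\deg}}
\newcommand{\hdiv}{\widehat{\divi}}
\newcommand{\hRat}{\widehat{\Rat}{}^1_{\R}}

\title{Numerically trivial arithmetic $\R$-divisors\\ without the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
P.~Dolce and R.~Gualdi deduced from two arithmetic Hodge index theorems of A.~Moriwaki that every numerically trivial arithmetic $\R$-divisor on a projective arithmetic variety is a real combination of principal ones.
We give a short proof of this result, in the same generality, which uses no index theorem and no arithmetic ampleness.
Its arithmetic input is the N\'eron-Tate height together with three finiteness theorems: those of Northcott, of the class number and of Dirichlet.

We also recover their arithmetic Shioda-Tate formula from a single exact sequence, with no intersection theory.
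\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

On a complex projective variety, intersection numbers are far from determining the class of a divisor.
Already on a curve of positive genus they vanish on the whole Jacobian, most of whose points have infinite order.

The picture is expected to be different over the ring of integers of a number field~$K$.
Intersection theory in this setting goes back to S.~J.~Arakelov \cite{Ara74} for surfaces, and to H.~Gillet and C.~Soul\'e \cite{GS90} in any dimension.
According to \cite[Conjecture~1]{GS94}, the resulting pairing between arithmetic Chow spaces with real coefficients should have no kernel.

Let $X\to B=\spec O_K$ be a regular, integral, flat and projective scheme whose generic fiber $X_K$ is smooth and geometrically integral.
P.~Dolce and R.~Gualdi showed in \cite[Theorem~2.6]{DG20} that on $X$ the pairing has no kernel on the side of divisors, extending a theorem of J.-B.~Bost and A.~Chambert-Loir \cite[Theorem~7.1]{BC09}.
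Our purpose is to give a simpler proof of their result, which is Theorem~\ref{main} below.

\begin{thm*}
The arithmetic $\R$-divisors on $X$ which pair to zero with all one-dimensional arithmetic $\R$-cycles are exactly the finite sums $\sum_j\mu_j\,\hdiv(f_j)$, with $\mu_j\in\R$ and $f_j\in K(X)^\times$.
\end{thm*}

The proof in \cite{DG20}, the only one we know in this generality, starts from an ample arithmetic divisor.
It writes the given $\widehat D$ as a combination of integral arithmetic divisors with $\mathbb Q$-linearly independent coefficients.
It then applies A.~Moriwaki's Hodge index theorem for $\R$-divisors \cite[Theorem~2.2.5]{Mor13} to~$\widehat D$, and his Hodge index theorem for integral divisors \cite[Theorem~B]{Mor96} to each summand.
These two results rely on a reduction to the theorem of G.~Faltings and P.~Hriljac for arithmetic surfaces \cite{Fal84}, \cite{Hri85}, which relies in turn on the N\'eron-Tate height.
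The analogous criteria for adelic line bundles with rational coefficients also pass through index theorems, see \cite{YZ17} and~\cite{Sha26}.

We go to the N\'eron-Tate height directly.
An index theorem draws its conclusion from the vanishing of one self-intersection number, whereas a numerically trivial $\widehat D$ can be tested against any cycle.
Three kinds of tests suffice:
\begin{itemize}
\item Smooth forms show that the curvature of $\widehat D$ is zero.
\item Horizontal curves then show that its height function is zero. By a computation on the Albanese variety, $\widehat D$ is vertical up to principal divisors.
\item Vertical curves show that this vertical divisor comes from~$B$, where Dirichlet's unit theorem applies.
\end{itemize}
Each test is linear in~$\widehat D$, so that real coefficients are treated from the outset, and there is no induction on the dimension.

The individual arguments have classical sources.
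That an integral divisor class with bounded height is torsion is due to A.~N\'eron, see \cite[sections~2.9 and~3.11]{Ser97}; A.~Agboola and G.~Pappas \cite{AP00} showed moreover that the exact height function controls the metrics (both results are stated in \cite[Th\'eor\`eme~1.5.7]{Cha08}).
Our Proposition~\ref{bounded} follows the Albanese argument, as written out by C.~G.~Lee in \cite[Lemma~3.1]{Lee10}.
It handles real coefficients by a variant of the usual proof that the N\'eron-Tate form remains definite over~$\R$, compare \cite[Proposition~B.5.3]{HS00}.
Lemma~\ref{fiber} is a well-known weak form of Zariski's lemma.
Our contribution is the observation that these arguments, which we give in full, replace both index theorems.

\medskip

The second result of Dolce and Gualdi \cite[Theorem~3.10]{DG20} extends to any dimension a formula of Faltings \cite[Theorem~4.(d)]{Fal84}.
We reprove it in Theorem~\ref{ST}.

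\begin{thm*}
If $f_\p$ counts the irreducible components of the fiber of $X$ over~$\p$, then the first Arakelov-Chow space satisfies
\[
\dim\overline{\CH}{}^1_\R(X)=\rk(\alb(X_K)(K))+\rk(\NS(X_K))+1+\sum_{\p\neq(0)}(f_\p-1)\,.
\]
\end{thm*}

In \cite{DG20} the relations among vertical divisors are found by means of an index theorem on each fiber.
We only use that a rational function without zeros and poles on $X_K$ is constant, as is customary in the geometric case (see for instance \cite[section~2]{LRS21}).

\section{Arithmetic intersections and heights}

We keep $\pi\colon X\to B$ as in the introduction, and put $d=\dim X_K\geq0$.
The manifold $X(\CC)$ has one connected component $X_\sigma(\CC)$ for each embedding $\sigma\colon K\hookrightarrow\CC$, and complex conjugation acts on it by an involution~$F_\infty$.
For a nonzero prime $\p$ of~$O_K$, the fiber $X_\p$ is viewed as the divisor~$\pi^*\p$.
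Since $H^0(X_K,\mathscr O)=K$, we have $\pi_*\mathscr O_X=\mathscr O_B$, so every fiber is connected \cite[Corollary~III.11.3]{Har77}.
For an abelian group $M$ we write $M_\R=M\otimes_{\mathbb Z}\R$; this functor is exact and kills torsion groups.

This section fixes the definitions, which are those of \cite{GS94} and \cite{DG20}, and collects the standard facts to be used.

\subsection{The pairing between arithmetic \texorpdfstring{$\R$}{R}-divisors and curves}

\begin{defin}
An \emph{arithmetic $\R$-cycle} $\widehat Z=(Z,g)$ of codimension $q$ consists of a cycle $Z$ of codimension $q$ on $X$ with real coefficients and of a \emph{Green current} for it.
The latter is a real $(q-1,q-1)$-current $g$ on $X(\CC)$, with $F_\infty^*g=(-1)^{q-1}g$, whose \emph{curvature} $\omega(\widehat Z):=dd^cg+\delta_Z$ is a smooth form.
For $q=1$ we speak of \emph{arithmetic $\R$-divisors}.
They form a vector space~$\widehat Z^1_\R(X)$, in which $\hRat(X)$ denotes the real span of the \emph{principal} ones
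\[
\hdiv(f)=\left(\divi(f),-\log|f|^2\right),\qquad f\in K(X)^\times.
\]
\end{defin}

Every cycle admits a Green current \cite[Theorem~1.3.5]{GS90}, and two Green currents for the same $\R$-divisor differ by a smooth function \cite[section~1.2]{GS90}.
Hence any arithmetic $\R$-divisor $\widehat D=(D,g)$ is a real combination of divisors $(\divi(s),-\log\|s\|^2)$ of rational sections of hermitian line bundles.
The following familiar properties of such bundles therefore hold for $\widehat D$ by linearity; we refer to \cite[sections~2.3, 3.1 and~3.2]{BGS94}.

By a \emph{curve} we mean an integral closed subscheme $C\subseteq X$ of dimension one.
The arithmetic degree $\hdeg(\widehat D_{|C})$ depends only on the class of $\widehat D$ modulo~$\hRat(X)$.
Once it is extended linearly in~$C$, the intersection pairing with an arithmetic $\R$-cycle $(Z,t)$ of codimension $d$ is given by
\begin{equation}\label{pairing}
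\left<\widehat D,(Z,t)\right>=\hdeg\big(\widehat D_{|Z}\big)+\frac12\int_{X(\CC)}\omega(\widehat D)\wedge t\,.
\end{equation}
Curves are of two types.
\begin{itemize}
\item If $C$ lies in a fiber~$X_\p$, then $\hdeg(\widehat D_{|C})=\deg(D_{|C})\log\#(O_K/\p)$.
\item Otherwise $C$ is the closure $C_x$ of a point $x\in X_K(\Kb)$. The function
\[
h_{\widehat D}(x):=\frac{\hdeg\big(\widehat D_{|C_x}\big)}{[K(x):\mathbb Q]}
\]
is a Weil height for the class of $D$ in~$\Pic(X_{\Kb})_\R$.
\end{itemize}

\begin{exa}\label{base}
An arithmetic $\R$-divisor on $B$ has the form $\widehat E=(\sum_\p a_\p\p,(c_\sigma)_\sigma)$, with real numbers $c_\sigma=c_{\overline\sigma}$, and its degree is $\hdeg(\widehat E)=\sum_\p a_\p\log\#(O_K/\p)+\frac12\sum_\sigma c_\sigma$.
One has
\begin{equation}\label{dirichlet}
\hRat(B)=\ker\left(\hdeg\colon\widehat Z^1_\R(B)\twoheadrightarrow\R\right).
\end{equation}
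Indeed, principal divisors have degree zero by the product formula.
Conversely, the finiteness of the class group reduces a divisor of degree zero to one with all $a_\p=0$ and $\sum_\sigma c_\sigma=0$.
By Dirichlet's unit theorem, these are spanned by the $\hdiv(u)$ with $u\in O_K^\times$.

The pull-back $\pi^*\widehat E=(\sum_\p a_\p X_\p,(c_\sigma)_\sigma)$ has degree $[K(x):K]\,\hdeg(\widehat E)$ on~$C_x$, that is,
\begin{equation}\label{pullback}
h_{\pi^*\widehat E}(x)=\hdeg(\widehat E)/[K:\mathbb Q]\qquad\text{for all }x\in X_K(\Kb)\,.
\end{equation}
\end{exa}

\subsection{Heights and the Albanese variety}\label{facts}

Write $V=X_{\Kb}$.
Let $a\colon V\to A$ be an Albanese morphism, $L\in\Pic(A)$ a symmetric ample class, and $t_p$ the translation by $p\in A(\Kb)$.
As usual, $\Pic^0$ stands for the group of algebraically trivial classes.
We need five textbook facts.

\begin{enumerate}[{(F}1{)}]
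\item For any embedding $\Kb\hookrightarrow\CC$, the kernel of $c_1\colon\Pic(V)\to H^2(V(\CC),\mathbb Z)$ is $\Pic^0(V)$ \cite[19.3.1]{Ful98}.
Hence the kernel of $c_1\colon\Pic(V)_\R\to H^2(V(\CC),\R)$ is~$\Pic^0(V)_\R$.

\item The map $p\mapsto t_p^*L-L$ is a surjective homomorphism $A(\Kb)\to\Pic^0(A)$ \cite[Theorem~A.7.3.1]{HS00}, and $a^*\colon\Pic^0(A)\to\Pic^0(V)$ is an isomorphism \cite[IV, \S4 and VI, \S1]{Lan59}.

\item There is an integer $N$ such that each point of $A(\Kb)$ is a sum of $N$ points of $a(V(\Kb))$ \cite[II, \S3]{Lan59}.

\item On a smooth projective variety over~$\Kb$, the Weil height $c\mapsto h_c$ is a homomorphism from the Picard group to the space of real functions on $\Kb$-points modulo bounded ones, compatible with pull-backs.
We extend it $\R$-linearly.
For $c$ ample, the points of bounded height which are rational over a given number field form a finite set (Northcott's theorem) \cite[Theorem~B.3.2]{HS00}.

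\item There is a symmetric biadditive map $b\colon A(\Kb)\times A(\Kb)\to\R$, the N\'eron-Tate form, such that $h_L(y)=b(y,y)+O(1)$ \cite[Theorem~B.5.1]{HS00}.
\end{enumerate}

To return from $\Kb$ to $K$ it is enough to take norms.

\begin{lem}\label{norm}
The kernel and the cokernel of $\Pic(X_K)\to\Pic(V)^{\Gal(\Kb/K)}$ are torsion groups.
\end{lem}
\begin{proof}
Suppose that a divisor $D$ on $X_K$ becomes $\divi(f)$ over a finite Galois extension of $K$ with group~$G$.
Then $\#G\cdot D$ is the divisor of $\prod_{\gamma\in G}\gamma(f)\in K(X)^\times$.
Next, represent an invariant class $c$ by a divisor $E$ defined over a finite Galois extension with group~$G$.
Then $\sum_{\gamma\in G}\gamma(E)$ comes from $X_K$ and has class~$\#G\cdot c$.
\end{proof}

\section{Principality of numerically trivial arithmetic \texorpdfstring{$\R$}{R}-divisors}

In this section we carry out the three tests described in the introduction, and then combine them.

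\begin{defin}
We call $\widehat D\in\widehat Z^1_\R(X)$ \emph{numerically trivial} when \eqref{pairing} vanishes for every arithmetic $\R$-cycle $(Z,t)$ of codimension~$d$.
\end{defin}

The first step separates the two terms of~\eqref{pairing}.
It is also the starting point of \cite[section~2]{DG20}.

\begin{lem}\label{flat}
If $\widehat D$ is numerically trivial, then $\omega(\widehat D)=0$, and $\hdeg(\widehat D_{|C})=0$ for every curve~$C$.
\end{lem}
\begin{proof}
Put $\omega=\omega(\widehat D)$, which is zero if $d=0$.
For $d\geq1$ it suffices to show that $\int\omega\wedge\eta=0$ for every smooth real $(d-1,d-1)$-form~$\eta$, and we may assume that $\eta$ is an eigenvector of the involution~$F_\infty^*$.
If $F_\infty^*\eta=(-1)^{d-1}\eta$, then $(0,\eta)$ is an arithmetic $\R$-cycle and the integral vanishes by~\eqref{pairing}.
If $F_\infty^*\eta=(-1)^d\eta$, the integral equals its opposite, because $F_\infty^*\omega=-\omega$ and $F_\infty$ multiplies the orientation by~$(-1)^d$.

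Thus $\omega=0$.
The second claim is now \eqref{pairing} for $(C,t)$, with $t$ any Green current for~$C$.
\end{proof}

The next statement does the work of the index theorems on the generic fiber.

\begin{prop}\label{bounded}
A class $c\in\Pic^0(V)_\R$ whose height $h_c$ is bounded on $V(\Kb)$ is zero.
\end{prop}
\begin{proof}
By (F2), the homomorphism $\phi\colon A(\Kb)\to\Pic^0(V)$ given by $\phi(p)=a^*(t_p^*L-L)$ is surjective.
Extend $\phi$ linearly and $b$ bilinearly to~$A(\Kb)_\R$, and write
\[
c=\phi(p)\,,\qquad p=\sum_{i=1}^r\lambda_ip_i\quad\text{with }\lambda_i\in\R,\ p_i\in A(\Kb)\,.
\]
By (F4) and (F5), as $x$ ranges over $V(\Kb)$ we have
\[
h_c(x)=\sum_{i=1}^r\lambda_i\Big(h_L\big(a(x)+p_i\big)-h_L\big(a(x)\big)\Big)+O(1)=2\,b\big(a(x),p\big)+O(1)\,.
\]
So the homomorphism $b(\,\cdot\,,p)$ is bounded on~$a(V(\Kb))$, and by (F3) on all of~$A(\Kb)$.
A bounded homomorphism to $\R$ is zero.
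Hence $b(\,\cdot\,,p)$ vanishes on~$A(\Kb)$, and by linearity on~$A(\Kb)_\R$.

For $n\geq1$, split the coefficients of $np$ into integral and fractional parts:
\[
np=y_n+z_n\,,\qquad y_n=\sum_{i=1}^r\lfloor n\lambda_i\rfloor\,p_i\in A(\Kb)\,,\qquad z_n=\sum_{i=1}^r\{n\lambda_i\}\,p_i\in A(\Kb)_\R\,.
\]
Since $p$ lies in the kernel of~$b$,
\[
b(y_n,y_n)=b(z_n,z_n)\leq\sum_{i,j}|b(p_i,p_j)|\,.
\]
The points $y_n$ thus have bounded height.
They are all rational over a number field of definition of $A$ and of the~$p_i$, so by Northcott's theorem they form a finite set.
Therefore the sequence $np=y_n+z_n$ is bounded in the finite dimensional subspace of $A(\Kb)_\R$ spanned by the~$p_i$.
This forces $p=0$, and so $c=0$.
\end{proof}

On the closed fibers, connectedness is all that is needed.

\begin{lem}\label{fiber}
Let $D$ be an $\R$-divisor supported in~$X_\p$, with $\deg(D_{|C})=0$ for every curve $C$ in~$X_\p$.
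Then $D\in\R X_\p$.
\end{lem}
\begin{proof}
Let $\mu$ be the largest real number for which $E=D-\mu X_\p$ is effective.
Then some irreducible component of the fiber is not contained in the support $S$ of~$E$.
Moreover $E$ has degree zero on all curves in~$X_\p$, because $X_\p$ is principal in a neighbourhood of the fiber.

Suppose that $S\neq\emptyset$.
As the fiber is connected, some component $\Gamma\not\subseteq S$ meets $S$ at a closed point~$x$.
Choose a curve $C\subseteq\Gamma$ through $x$ with $C\not\subseteq S$.
(Complete a local equation of $S$ to a system of parameters of~$\mathscr O_{\Gamma,x}$, and take the closure of a component of the zero locus of the added parameters.)
Every component of $S$ is an effective Cartier divisor not containing~$C$, and one of them passes through~$x$.
Hence $\deg(E_{|C})>0$, a contradiction.
So $E=0$.
\end{proof}

We can now prove the main theorem.

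\begin{thm}\label{main}
An arithmetic $\R$-divisor on $X$ is numerically trivial precisely when it belongs to~$\hRat(X)$.
\end{thm}
\begin{proof}
Elements of $\hRat(X)$ have zero curvature and degree zero on curves, so they are numerically trivial.
Conversely, let $\widehat D=(D,g)$ be numerically trivial, and let $c$ be the class of $D$ in~$\Pic(V)_\R$.
By Lemma~\ref{flat} we have $\omega(\widehat D)=0$ and $h_{\widehat D}=0$.
Since the curvature represents~$c_1(c)$, the first equality and (F1) give $c\in\Pic^0(V)_\R$.
The second one and Proposition~\ref{bounded} then give $c=0$.

By Lemma~\ref{norm} the map $\Pic(X_K)_\R\to\Pic(V)_\R$ is injective.
So the restriction $D_K$ of $D$ to $X_K$ equals $\sum_j\mu_j\divi(f_j)$ for some $\mu_j\in\R$ and $f_j\in K(X)^\times$.
Subtracting $\sum_j\mu_j\hdiv(f_j)$ from $\widehat D$ preserves numerical triviality, and we may thus assume that $D_K=0$.

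Now $dd^cg=\omega(\widehat D)=0$, so $g$ is a pluriharmonic function, hence constant on each compact connected manifold~$X_\sigma(\CC)$.
Also, $D$ is a finite sum of $\R$-divisors $D_\p$ supported in distinct fibers.
For a curve $C$ in $X_\p$ we have $\deg({D_\p}_{|C})=\deg(D_{|C})=0$ by Lemma~\ref{flat}, so $D_\p\in\R X_\p$ by Lemma~\ref{fiber}.
In other words, $\widehat D=\pi^*\widehat E$ for some $\widehat E\in\widehat Z^1_\R(B)$.

Finally, $h_{\widehat D}=0$ and \eqref{pullback} show that $\hdeg(\widehat E)=0$.
By~\eqref{dirichlet}, $\widehat D$ lies in $\pi^*\hRat(B)\subseteq\hRat(X)$.
\end{proof}

\begin{rem}
In terms of arithmetic Chow spaces, Theorem~\ref{main} says that the pairing $\widehat{\CH}{}^1_\R(X)\times\widehat{\CH}{}^d_\R(X)\to\R$ has trivial left kernel.
For $d=0$ this is the equality~\eqref{dirichlet}, so that the class number and the unit theorem cannot be dispensed with.
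\end{rem}

\section{The dimension of the first Arakelov-Chow space}

This section is independent of the previous one.
We fix a K\"ahler form $\Omega$ on $X(\CC)$ with $F_\infty^*\Omega=-\Omega$, and compute the first Arakelov-Chow space by restricting divisors to the generic fiber.

\subsection{Vertical Arakelov \texorpdfstring{$\R$}{R}-divisors}

\begin{defin}
An \emph{Arakelov $\R$-divisor} is an arithmetic $\R$-divisor whose curvature is harmonic for~$\Omega$.
The \emph{first Arakelov-Chow space} $\overline{\CH}{}^1_\R(X)$ is the space of such divisors modulo~$\hRat(X)$.
\end{defin}

By Hodge theory, every $\R$-divisor $D$ on $X$ has a Green current with harmonic curvature, and this current is unique up to adding real constants $c_\sigma=c_{\overline\sigma}$ on the components of $X(\CC)$ \cite[section~5.1.1]{GS90}.
In particular, the space $\overline{\ver}_\R(X)$ of Arakelov $\R$-divisors with $D_K=0$ consists of the pairs $(D,(c_\sigma)_\sigma)$, where $D$ is supported in finitely many fibers and the $c_\sigma=c_{\overline\sigma}$ are constants.

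\begin{prop}\label{sequence}
Restriction to the generic fiber induces an exact sequence
\[
0\longrightarrow\overline{\ver}_\R(X)\big/\pi^*\hRat(B)\longrightarrow\overline{\CH}{}^1_\R(X)\longrightarrow\Pic(X_K)_\R\longrightarrow0\,.
\]
\end{prop}
\begin{proof}
An $\R$-divisor on $X_K$ is the restriction of its Zariski closure, which gives exactness on the right.
If an Arakelov $\R$-divisor $\widehat D$ satisfies $D_K=\sum_j\mu_j\divi(f_j)$, then $\widehat D-\sum_j\mu_j\hdiv(f_j)$ lies in~$\overline{\ver}_\R(X)$, which gives exactness in the middle.
Lastly, the sequence
\[
1\longrightarrow K^\times\longrightarrow K(X)^\times\xrightarrow{\ \divi\ }\Div(X_K)
\]
is exact, and remains so after tensoring with~$\R$.
Hence, if $\sum_j\mu_j\hdiv(f_j)$ lies in~$\overline{\ver}_\R(X)$, then $\sum_jf_j\otimes\mu_j$ lies in~$(K^\times)_\R$.
This shows that $\overline{\ver}_\R(X)\cap\hRat(X)=\pi^*\hRat(B)$, which is exactness on the left.
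\end{proof}

\subsection{The Shioda-Tate formula}

Let $P$ be the Picard variety of~$X_K$.
It is an abelian variety over~$K$ with $P(\Kb)=\Pic^0(V)$ as Galois modules, whether or not $X_K$ has a rational point (see \cite[section~9.5]{Kle05}), and $\alb(X_K)$ is its dual.
As in \cite[section~3.2]{DG20}, the group $\Pic^0(X_K)$ of algebraically trivial classes is the inverse image of $\Pic^0(V)$ in~$\Pic(X_K)$.
The quotient $\NS(X_K)=\Pic(X_K)/\Pic^0(X_K)$ embeds in $H^2(V(\CC),\mathbb Z)$ by~(F1), so it has finite rank.

\begin{thm}[arithmetic Shioda-Tate formula]\label{ST}
Let $f_\p$ be the number of irreducible components of~$X_\p$.
Then $\overline{\CH}{}^1_\R(X)$ has finite dimension, equal to
\[
\rk(\alb(X_K)(K))+\rk(\NS(X_K))+1+\sum_{\p\neq(0)}(f_\p-1)\,.
\]
\end{thm}
\begin{proof}
We add up the dimensions of the outer terms in Proposition~\ref{sequence}.
For the left one, consider the inclusions
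\[
\pi^*\hRat(B)\ \subseteq\ \pi^*\widehat Z^1_\R(B)\ \subseteq\ \overline{\ver}_\R(X)\,.
\]
As $\pi^*$ is injective on~$\widehat Z^1_\R(B)$, the first has codimension $1$ by~\eqref{dirichlet}.
The second has quotient $\bigoplus_\p\R^{f_\p}/\R X_\p$, of dimension $\sum_\p(f_\p-1)$.
This sum is finite, since $X_K$ is geometrically irreducible and therefore so are almost all fibers \cite[Th\'eor\`eme~9.7.7]{EGA-IV}.

The right term has dimension $\rk(\Pic^0(X_K))+\rk(\NS(X_K))$.
By Lemma~\ref{norm}, $\Pic^0(X_K)$ has the same rank as $\Pic^0(V)^{\Gal(\Kb/K)}=P(K)$.
An ample line bundle on $P$ defines a $K$-isogeny $P\to\alb(X_K)$.
So this rank equals $\rk(\alb(X_K)(K))$, which is finite by the Mordell-Weil theorem.
\end{proof}

We end with two cases which display the horizontal and the vertical contributions separately.

\begin{exa}[irreducible fibers]
If $d=1$ and all fibers are irreducible, then $\NS(X_K)$ has rank $1$ and the sum over $\p$ vanishes.
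The dimension of $\overline{\CH}{}^1_\R(X)$ then exceeds by $2$ the Mordell-Weil rank of the Jacobian of~$X_K$.
\end{exa}

\begin{exa}[blow-ups]
Let $X$ be the blow-up of~$\mathbb P^d_{O_K}$, with $d\geq1$, at $m$ distinct closed points.
The generic fiber is still~$\mathbb P^d_K$, and each point adds one component to a fiber.
Hence $\overline{\CH}{}^1_\R(X)$ has dimension~$m+2$.
\end{exa}

\end{document}
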